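\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}^1}
\newcommand{\ts}{2^{\star}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Scalar field equations on the hyperbolic space]{The existence threshold for scalar field equations on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\Delta_{\bn}u+f(u)=0 \quad\mbox{in } \bn,\qquad N\ge 3,
\]
on the hyperbolic space, for a continuous nonlinearity of subcritical growth with mild regularity at zero. We prove that a non-trivial solution of finite energy exists if and only if
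\[
2\sqrt{f'(0)^+}\le N-1<c_*(f),
\]
where $f'(0)$ may be infinite and $c_*(f)$ is the variational speed of one-dimensional travelling fronts. No sign or symmetry is imposed on the solution. When the condition holds there is a radial ground state. This is a Berestycki-Lions theorem for $\bn$, together with its converse. The proof rests on a volume scaling along which the energy is strictly concave, and on a nonlinear theorem of Rellich type. Both apply to systems and to critical growth. As an application we find all the parameters for which the log-perturbed Br\'ezis-Nirenberg problem on $\bn$, $N\geq 4$, has a non-trivial solution.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article asks for which nonlinearities $f$ the equation
\begin{equation}\label{eq}
\Delta_{\bn}u+f(u)=0\quad\mbox{in }\bn
\end{equation}
has a non-trivial solution of finite energy on the hyperbolic space $\bn$. Ghosh, Joseph and Karmakar \cite{GJK} studied this question for the log-perturbed Br\'ezis-Nirenberg nonlinearity
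\begin{equation}\label{log}
f(z)=\la z+|z|^{p-1}z+\theta z\ln z^2,\qquad 1<p\le \ts-1 .
\end{equation}
They found a positive solution when $\theta>0$ and $N\ge4$, and excluded positive solutions when $\theta<0$. They also pointed out that no general strategy for non-existence seems to be available. We give a necessary and sufficient condition that applies to general $f$ and to solutions of any sign.

\medskip

Here $\ts=\frac{2N}{N-2}$ if $N\ge3$, and $\ts$ is any fixed number larger than $2$ if $N=2$. Let $\la_1=\frac{(N-1)^2}{4}$ be the bottom of the spectrum of $-\Delta_{\bn}$, and let $\Hc$ be the completion of $C_c^\infty(\bn)$ in the norm
\[
\|u\|_{\la_1}^2=\int_{\bn}\big(|\nabla u|^2-\la_1|u|^2\big).
\]
One has $H^1(\bn)\subset\Hc\subset H^1_{\rm loc}(\bn)$, with continuous inclusions. Let $f$ be continuous with $f(0)=0$, let $F$ be its primitive with $F(0)=0$, and put $G(z)=F(z)-\frac{\la_1}2|z|^2$. The energy and its domain are
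\[
J(u)=\frac12\|u\|_{\la_1}^2-\int_{\bn}G(u),\qquad X=\{u\in\Hc \ | \ G(u)\in L^1(\bn)\}.
\]

\begin{Def}
An \emph{energy solution} is a function $u\in X$ that satisfies \eqref{eq} in the sense of distributions. A \emph{ground state} is a non-trivial energy solution that minimizes $J$ among all non-trivial energy solutions.
\end{Def}

We use two hypotheses, one at infinity and one at zero.
\begin{itemize}
\item[{\bf (F1)}] $|f(z)|\le C(1+|z|^{\ts-1})$. We then set
\[
\kappa=\max\Big\{0,\ \limsup_{|z|\to\infty}\ \ts F(z)/|z|^{\ts}\Big\}.
\]
\item[{\bf (F2)}] The limit $\la_0=\lim_{z\to0}f(z)/z$ exists in $[-\infty,\infty]$. If $\la_0\ge\la_1$, then near $z=0$ either $zf(z)\le 2F(z)$, or $f(z)=\la_0z+O(|z|^{1+\delta})$ for some $\delta>0$.
\end{itemize}
If $\la_0\neq\la_1$, then $X$ is simply $\{u\in H^1(\bn) \ | \ F(u)\in L^1(\bn)\}$. The nonlinearity \eqref{log} satisfies both hypotheses for all $\la$ and $\theta$.

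The threshold is expressed through the number $c_*=c_*(f)\in[0,\infty]$ defined by
\begin{equation}\label{speed}
c_*^2=\max\left\{0,\ \sup_{v\in C_c^\infty(\R)\setminus\{0\}}\frac{2\int_\R e^tF(v)\,dt}{\int_\R e^t|v'|^2\,dt}\right\}.
\end{equation}
For $c>0$, rescaling $t$ shows that $c<c_*$ exactly when the functional
\begin{equation}\label{front}
v\longmapsto\int_\R e^{ct}\Big(\frac12|v'|^2-F(v)\Big)dt
\end{equation}
takes a negative value. Its Euler-Lagrange equation $v''+cv'+f(v)=0$ describes reaction-diffusion fronts of speed $c$, and it is used in \cite{LMN} to characterize their speed. Note that $c_*>0$ if and only if $F$ is positive somewhere, and that $c_*=\infty$ if $F(z)/z^2\to\infty$ as $|z|\to\infty$.

Our main result reads as follows.

\begin{Th}\label{main}
Let $N\ge3$, and let $f$ satisfy {\bf (F1)} with $\kappa=0$ and {\bf (F2)}. Then \eqref{eq} has a non-trivial energy solution if and only if
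\begin{equation}\label{cond}
2\sqrt{\la_0^+}\ \le\ N-1\ <\ c_*(f).
\end{equation}
In that case there is a radial ground state $u$ with $|u|$ non-increasing, and no ground state changes sign.
\end{Th}

The two inequalities in \eqref{cond} come from two separate theorems, which hold more generally. In both we allow $u$ to take values in $\R^m$, $m\ge1$, with $F\in C^1(\R^m)$, $f=\nabla F$, $F(0)=0$ and $f(0)=0$. The definitions of $X$, $J$, $\kappa$ and $c_*$ are unchanged. In particular, complex valued standing waves are covered.

\begin{Th}\label{main2}
Let $N\ge3$, $m\ge 1$, and assume {\bf (F1)}.
\begin{itemize}
\item[(a)] If $c_*\le N-1$, then $u=0$ is the only energy solution of \eqref{eq}.
\item[(b)] Let $c_*>N-1$, and let $G(z)\le C|z|^q$ near $z=0$ for some $q>2$. Let $d<\infty$ be the level defined in \eqref{level}. If $\kappa>0$, assume that $d<\frac1N\kappa^{-\frac{N-2}2}S^{\frac N2}$, where $S$ is the best Sobolev constant of $\R^N$. Then \eqref{eq} has a non-trivial radial energy solution with $J(u)=d$. If $m=1$, it is a ground state, it can be chosen with $|u|$ non-increasing, and no ground state changes sign.
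\end{itemize}
\end{Th}

\begin{Th}\label{main3}
Let $N\ge2$, $m\ge1$, and assume {\bf (F1)}. Suppose that
\[
\liminf_{z\to0}\ 2F(z)/|z|^2>\la_1,
\]
and that one of the following holds near $z=0$:
\begin{itemize}
\item[(i)] $z\cdot f(z)\le2F(z)$;
\item[(ii)] $f(z)=\la_0z+O(|z|^{1+\delta})$ for some $\la_0\in\R$ and $\delta>0$.
\end{itemize}
Then $u=0$ is the only energy solution of \eqref{eq}.
\end{Th}

For the problem of \cite{GJK} we obtain the following.

\begin{Cor}\label{corlog}
Let $f$ be given by \eqref{log}.
\begin{itemize}
\item[(a)] Let $N\ge2$. If $\theta<0$, or if $\theta=0$ and $\la>\la_1$, then $u=0$ is the only distributional solution of \eqref{eq} in $\Hc$.
\item[(b)] Let $N\ge4$, or $N=3$ and $p<5$. Then \eqref{eq} has a non-trivial solution in $\Hc$ exactly in the following cases:
\begin{itemize}
\item[$\bullet$] $\theta>0$;
\item[$\bullet$] $\theta=0$, $p<\ts-1$ and $\la\le\la_1$;
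\item[$\bullet$] $\theta=0$, $p=\ts-1$ and $\frac{N(N-2)}4<\la\le\la_1$.
\end{itemize}
\end{itemize}
\end{Cor}

For \eqref{log} one has $c_*=\infty$. In the next example $c_*$ is finite, and the threshold can be computed.

\begin{Cor}\label{corcq}
Let $N\ge3$, $1<p\le\frac N{N-2}$, $\la,\gamma\in\R$ and
\[
f(z)=\la z+\gamma|z|^{p-1}z-|z|^{2p-2}z.
\]
Then \eqref{eq} has a non-trivial energy solution if and only if $\la\le\la_1$ and
\[
\gamma>\gamma_*:=\frac1{\sqrt p}\left(\frac{(p-1)(N-1)}2+(p+1)\sqrt{\la_1-\la}\right).
\]
\end{Cor}

For instance, the cubic-quintic equation $\Delta u+\la u+u^3-u^5=0$ has $H^1$-solutions in $\R^3$ for all $\la\in(-\frac3{16},0)$. In $\mathbb{B}^3$ it has no non-trivial energy solution for any $\la$.

\medskip

We now place these results among the earlier ones, starting with the Euclidean space. Berestycki and Lions \cite{BL} proved that, for subcritical $f$ with $f'(0)<0$, a solution in $\R^N$ exists if and only if $F$ is positive somewhere. See also Coleman, Glaser and Martin \cite{CGM}, Br\'ezis and Lieb \cite{BrL} for systems, and Br\'ezis and Nirenberg \cite{BN} for the energy threshold in the critical case. The Berestycki-Lions theory depends on dilations, which give both the Pohozaev identity and a min-max description of the ground state level \cite{Sh,JT}. Their condition is formally \eqref{cond}, with the mean curvature $N-1$ of horospheres replaced by $0$.

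\medskip

On $\bn$ there are no dilations. For \eqref{log} with $\theta=0$, Mancini and Sandeep \cite{MS} determined when positive solutions exist. Sign changing solutions were studied in \cite{BS,GS,MM}, and radial solutions in \cite{BGGV,BFG,Ba}. For $\la>\la_1$, positive solutions are excluded in \cite{MS}. The recent work of Manna and Manna \cite{MM} excludes a class of symmetric solutions in this range. Corollary \ref{corlog}(a) removes these restrictions, as well as the positivity assumption in \cite{GJK}. In Corollary \ref{corlog}(b), the existence statements for $p=\ts-1$ are quoted from \cite{MS,GJK}, and the non-existence for $\la\le\frac{N(N-2)}4$ from \cite{MS,GS}.

We know of no earlier necessary and sufficient condition for general $f$. The comparison of a front speed with $N-1$ does appear in the work of Matano, Punzo and Tesei \cite{MPT}. There it separates propagation from extinction for parabolic equations of KPP and Allen-Cahn type.

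\medskip

In field theory, \eqref{eq} describes the decay of a false vacuum on a fixed anti-de Sitter background. Coleman and De Luccia \cite{CDL} found, in the thin wall approximation, that negative curvature can prevent such a decay. Oshita, Shoji and Yamaguchi \cite{OSY} studied the symmetry of least action solutions on this background under additional conditions. Theorem \ref{main2} gives the exact condition under which the decay solution exists.

\medskip

The article is organized as follows. Section \ref{prelim} collects the tools. Section \ref{scaling} introduces the scaling and proves a Pohozaev identity. Section \ref{existence} contains the existence theorem. Section \ref{nonexistence} contains the non-existence theorems and the proofs of the corollaries. One computation is deferred to the Appendix.

\medskip

Let us describe the ideas. We replace dilations by the radial maps of $\bn$ that multiply all volumes by a factor $s$. The key observation is that the energy of \emph{every} function, radial or not, is strictly concave in $s$. Its slope at $s=\infty$ is an average over geodesic rays of the functional \eqref{front} with $c=N-1$. A solution is critical at $s=1$, so this slope must be negative. Conversely, if the slope can be negative, we minimize the maximum of the energy over $s$, as in \cite{Sh,JT}. The generator of the scaling has been used as a multiplier for radial Emden-Fowler equations \cite{BGGV,BFG}. The corresponding splitting of the radial Dirichlet integral was used by Nguyen \cite{Ng} for Poincar\'e-Sobolev inequalities.

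In Theorem \ref{main3} the potential $f(u)/u$ may be unbounded, both at infinity and on the nodal set. We adapt Kato's method \cite{Ka}, keeping $F(u)$ in the spherical energy instead of treating $f(u)/u$ as a potential. The condition $zf\le2F$ plays a similar role in the unique continuation theorem of Soave and Weth \cite{SW}.

We do not treat existence for $N=2$, and for $\kappa>0$ our condition on $d$ is only shown to be sufficient.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on the quantities fixed in the argument at hand. We put $\psi^\pm=\max\{\pm\psi,0\}$. Integrals without a displayed measure are taken with respect to the hyperbolic volume, over $\bn$ unless stated otherwise. The geodesic ball of radius $R$ about the origin is $B_R$. Functions are $\R^m$-valued unless stated otherwise, and {\bf (F1)} is assumed throughout.

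\subsection{Polar coordinates}
Let $(\rho,\omega)$ be geodesic polar coordinates, and let $d\omega$ be the uniform probability measure on $\mathbb S^{N-1}$. We have $|\nabla u|^2=|u_\rho|^2+|\nabla_Tu|^2$, where $\nabla_T=\nabla_\omega/\sinh\rho$. Set
\[
A=|\mathbb S^{N-1}|\sinh^{N-1}\rho,\quad V=\int_0^\rho A\,dr,\quad H=\frac{A'}A=(N-1)\coth\rho,\quad \xi=\frac VA .
\]
Then $0<\xi<\frac1{N-1}$ for $\rho>0$, $\xi'=1-H\xi$ and $\xi'(0)=\frac1N$. Thus $\xi\partial_\rho$ is a smooth bounded vector field on $\bn$ with divergence $1$. In the variable $t=\ln V(\rho)\in\R$ it equals $\partial_t$, and the volume element is $e^t\,dt\,d\omega$.

\subsection{Framework}
Put $Du=(N-1)(\xi u_\rho+\frac12u)$. Expanding the square gives
\begin{equation}\label{point}
\begin{aligned}
|Du|^2+\big(1-(N-1)^2\xi^2\big)&|u_\rho|^2+|\nabla_Tu|^2\\
&=|\nabla u|^2-\la_1|u|^2+2\la_1\dv(|u|^2\xi\partial_\rho).
\end{aligned}
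\end{equation}
Hence, first on $C_c^\infty$ and then by density on $\Hc$,
\begin{equation}\label{norm}
\|u\|_{\la_1}^2=\int\Big(|Du|^2+\big(1-(N-1)^2\xi^2\big)|u_\rho|^2+|\nabla_Tu|^2\Big).
\end{equation}
All three terms are non-negative. In particular, $\Hc\cap L^2=H^1(\bn)$. We write
\[
Q(u)=\int|Du|^2=(N-1)^2\iint|\partial_t(e^{t/2}u)|^2\,dt\,d\omega .
\]
It follows that a radial $u\in\Hc$ is continuous away from the origin, and that
\begin{equation}\label{decay}
|u|\lesssim\|u\|_{\la_1}(1+t)^{1/2}e^{-t/2}\qquad\mbox{for }t\ge0 .
\end{equation}

\subsection{Basic Inequalities}
The first three inequalities are known.

\medskip\noindent
{\bf $\bullet$ The Poincar\'e-Sobolev inequality} \cite{MS}. For $N\ge2$ and $2<q\le\ts$ one has $\|u\|_q\lesssim\|u\|_{\la_1}$ on $\Hc$.

\medskip\noindent
{\bf $\bullet$ The Poincar\'e-Hardy inequality} \cite{AK,BGG}. For $N\ge3$ one has $\|u/\rho\|_2\le2\|u\|_{\la_1}$ on $\Hc$.

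\medskip\noindent
{\bf $\bullet$ The P\'olya-Szeg\H{o} inequality} \cite{Bae}. Let $u^\star$ be the symmetric decreasing rearrangement of a scalar $u\ge0$. Then $\|\nabla u^\star\|_2\le\|\nabla u\|_2$ on $H^1(\bn)$. Since rearrangement preserves the $L^2$-norm and is a contraction in $L^{\ts}$, approximation gives $u^\star\in\Hc$ and $\|u^\star\|_{\la_1}\le\|u\|_{\la_1}$ for $0\le u\in\Hc$.

\medskip

We also need a lower bound for $Q$ on bounded functions.

\begin{Lem}\label{rem}
Let $q>2$, $\sigma>0$, and let $h\in H^1_{\rm loc}(\bn)$ be scalar and radial, with $0\le h\le\sigma$. Then
\[
\int h^q\le C_q\,\sigma^{q-2}Q(h),\qquad\mbox{and}\qquad \sigma^2V(R)\le C\,Q(h)\ \mbox{ whenever }h(R)\ge\frac\sigma2 .
\]
The constants do not depend on $\sigma$.
\end{Lem}

\begin{proof}
Let $w=e^{t/2}h$ and $Q=Q(h)$, so that $w\le\sigma e^{t/2}$ and $\int_\R w'^2dt\le Q$. If $Q=0$, then $w$ is constant and hence zero. If $0<Q<\infty$, define $t_0$ by $\sigma^2e^{t_0}=Q$. By the Cauchy-Schwarz inequality, $w(t)\le\sqrt Q\,(1+\sqrt{t-t_0})$ for $t\ge t_0$. This means that
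\[
h\le\sigma\big(1+\sqrt{t-t_0}\big)e^{-(t-t_0)/2}\qquad\mbox{for }t\ge t_0 .
\]
Therefore $\int_\R h^qe^tdt\le C_q\sigma^qe^{t_0}$, and $h\ge\sigma/2$ forces $t\le t_0+C$.
\end{proof}

\subsection{Preliminary Results}
Let $u\in\Hc$ solve \eqref{eq} in the sense of distributions. By {\bf (F1)} and the Br\'ezis-Kato argument \cite{BK}, applied to $|u|$, we have $u\in W^{2,r}_{\rm loc}$ for all $r<\infty$. In particular $u\in C^1$. The $C^1$-bound on $B_{1/2}(x)$ is uniform in $x$ once $\|u\|_{L^{\ts}(B_1(x))}$ is small. Since $u\in L^{\ts}(\bn)$, we get
\begin{equation}\label{zero}
u(x)\to0\qquad\mbox{as }\rho\to\infty .
\end{equation}

The geometry enters through the next lemma, which is proved in the Appendix.

\begin{Lem}\label{concave}
Let $N\ge3$, and define $\alpha,\beta:(0,\infty)\to(0,\infty)$ by
\[
\alpha(V)=V\big(\xi^{-2}-(N-1)^2\big),\qquad \beta(V)=\frac V{\sinh^2\rho}.
\]
Then $\alpha''<0$ and $\beta''<0$, and
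\begin{equation}\label{first}
\xi^2\alpha'(V)=1-2\xi'-(N-1)^2\xi^2,\qquad \beta'(V)\sinh^2\rho=1-2\xi\coth\rho .
\end{equation}
Moreover $\xi'>0$, and $\xi'A\to\infty$ as $\rho\to\infty$.
\end{Lem}

Both $\alpha$ and $\beta$ vanish at $V=0$. The ratios $\alpha/V$ and $\beta/V$ tend to $\infty$ as $V\to0$, and to $0$ as $V\to\infty$. Positivity and strict concavity give
\begin{equation}\label{dom}
0<V\alpha'(V)<\alpha(V),\qquad \alpha(sV)\le\max\{1,s\}\,\alpha(V),
\end{equation}
and the same holds for $\beta$.

\section{A concave scaling and the Pohozaev identity}\label{scaling}

In this section and the next, $N\ge3$. For $s>0$ define
\[
u_s(t,\omega)=u(t-\ln s,\omega).
\]
Thus $u_s$ is obtained from $u$ by the flow of $\xi\partial_\rho$, and the volume of each level set is multiplied by $s$. Put
\[
L(u)=\frac12Q(u)-\int G(u).
\]
Writing \eqref{norm} in the variables $(t,\omega)$, we find
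\begin{equation}\label{Js}
J(u_s)=sL(u)+\frac12\iint\Big(\alpha(se^t)|u_t|^2+\beta(se^t)|\nabla_\omega u|^2\Big)dt\,d\omega .
\end{equation}
The same computation and \eqref{dom} give $\|u_s\|^2_{\la_1}\le\max\{1,s\}\|u\|^2_{\la_1}$ on $C_c^\infty$. By density, the scaling preserves $\Hc$ and $X$, and $s\mapsto u_s$ is continuous in $\Hc$. By \eqref{dom} we may differentiate \eqref{Js} under the integral sign. We set
\begin{equation}\label{P}
P(u)=\frac d{ds}J(u_s)\Big|_{s=1}=L(u)+\frac12\iint e^t\Big(\alpha'(e^t)|u_t|^2+\beta'(e^t)|\nabla_\omega u|^2\Big)dt\,d\omega .
\end{equation}
By \eqref{first},
\begin{equation}\label{T}
T(u):=J(u)-P(u)=\int\Big(\xi'|u_\rho|^2+\xi\coth\rho\,|\nabla_Tu|^2\Big).
\end{equation}
This is a positive quadratic form, bounded on $\Hc$ and independent of $f$.

\begin{Lem}\label{fibre}
Let $u\in X\setminus\{0\}$ and $j(s)=J(u_s)$.
\begin{itemize}
\item[(a)] The function $j$ is strictly concave, $P(u_s)=sj'(s)$, and $T(u_s)$ is strictly increasing in $s$.
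\item[(b)] If $L(u)<0$, there is a unique $s_0>0$ with $P(u_{s_0})=0$. It is the maximum point of $j$, and $j(s)\to-\infty$ as $s\to\infty$. If $L(u)\ge0$, then $j>0$.
\item[(c)] If $P(u)\le0$, then $L(u)<0$ and $\max j\le T(u)$. Equality holds only if $P(u)=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Since $u$ is not constant, strict concavity follows from \eqref{Js} and Lemma \ref{concave}. The relation $(u_s)_r=u_{sr}$ gives $P(u_s)=sj'(s)$. Hence $T(u_s)=j(s)-sj'(s)$, which increases strictly. This proves (a).

By dominated convergence, $j(0+)=0$, and $j(s)/s\to L(u)$ as $s\to\infty$. By monotone convergence, $j(s)/s\to\infty$ as $s\to0$. Together with (a) and \eqref{Js}, this proves (b).

By \eqref{P} and \eqref{dom}, $L(u)<P(u)$. If $P(u)\le0$, then $s_0\le1$, and so $\max j=T(u_{s_0})\le T(u)$. Equality requires $s_0=1$.
\end{proof}

\begin{Lem}[Pohozaev identity]\label{poho}
Every energy solution satisfies $P(u)=0$, that is, $J(u)=T(u)$.
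\end{Lem}

\begin{proof}
Let $e=\frac12|\nabla u|^2-F(u)$. Since $u\in W^{2,2}_{\rm loc}\cap C^1$, we may test \eqref{eq} with the derivative of $u$ along a compactly supported smooth vector field $Z$. This gives
\begin{equation}\label{inner}
\int\big(e\dv Z-\nabla Z(\nabla u,\nabla u)\big)=0 .
\end{equation}
Take $Z=\chi\xi\partial_\rho$, where $\chi=\chi_0(\rho/n)$ and $\chi_0$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\dv Z=\chi+\chi'\xi$ and
\[
\nabla Z(\nabla u,\nabla u)=(\chi\xi)'|u_\rho|^2+\chi\xi\coth\rho\,|\nabla_Tu|^2 .
\]
Put $\tilde e=e+\la_1\dv(|u|^2\xi\partial_\rho)$. By \eqref{point} and \eqref{norm}, $\tilde e$ is integrable and $\int\tilde e=J(u)$. After an integration by parts, \eqref{inner} becomes
\begin{equation}\label{cut}
\int\chi\Big(\tilde e-\xi'|u_\rho|^2-\xi\coth\rho\,|\nabla_Tu|^2\Big)=-\int\chi'\xi\big(e-|u_\rho|^2+\la_1|u|^2\big).
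\end{equation}
The left side tends to $J(u)-T(u)$ as $n\to\infty$. The bracket on the right equals
\[
\frac12\Big(|\nabla_Tu|^2-|Du|^2-\big(1-(N-1)^2\xi^2\big)|u_\rho|^2\Big)-G(u)+\frac{N-1}2\,u\cdot Du .
\]
All the terms but the last are integrable, and $u\cdot Du/\rho$ is integrable by the Poincar\'e-Hardy inequality. Moreover $\chi'$ is supported in $\{\rho\ge n\}$, and $|\chi'|\lesssim1/\rho$. So the right side of \eqref{cut} tends to $0$.
\end{proof}

\section{$c_*>N-1$: Existence of ground state solutions}\label{existence}

Throughout this section we assume the hypotheses of Theorem \ref{main2}(b). Decreasing $q$, we may assume that $q<\ts$. Then $G^+(z)\lesssim|z|^q+|z|^{\ts}$. Define
\begin{equation}\label{level}
\mathcal P=\{u\in X\setminus\{0\} \ | \ u\mbox{ is radial},\ P(u)=0\},\qquad d=\inf_{\mathcal P}J=\inf_{\mathcal P}T .
\end{equation}
If $v\in C_c^\infty(\R)$ is regarded as a radial function through the variable $t$, then
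\begin{equation}\label{Lv}
L(v)=\int_\R e^t\Big(\frac{(N-1)^2}2|v'|^2-F(v)\Big)dt .
\end{equation}
Since $c_*>N-1$, this is negative for some $v$. By Lemma \ref{fibre}(b), $\mathcal P$ is not empty, and so $0\le d<\infty$. For radial $u$ we write
\[
P(u)=B(u)-\int G(u),\qquad B(u)=\frac12Q(u)+\frac12\int\xi^2\alpha'(V)|u_\rho|^2 .
\]
The weight $\xi^2\alpha'(V)$ is continuous and positive. By \eqref{first}, its value at the origin is $2/\ts$.

\subsection{A priori bounds}
The weight $\xi'$ in $T$ decays exponentially, so a bound on $T$ does not control the norm by itself. We have to rule out a front that moves off to infinity.

\begin{Lem}\label{bound}
For $u\in\mathcal P$ with $J(u)\le d+1$ we have $\|u\|_{\la_1}\lesssim1$ and $B(u)\gtrsim1$.
\end{Lem}

\begin{proof}
Let $\sigma\in(0,1)$, $h=\min\{|u|,\sigma\}$ and $M=\int_{\{|u|\ge\sigma\}}|u|^{\ts}$. We have $|Dh|\le|Du|$ on $\{|u|<\sigma\}$, and $|Dh|^2=\la_1\sigma^2$ almost everywhere else. Hence
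\begin{equation}\label{Qh}
Q(h)\le Q(u)+C_\sigma M .
\end{equation}
By Lemma \ref{rem} we can fix $\sigma$, independently of $u$, so small that
\[
\int_{\{|u|<\sigma\}}G^+(u)\le\frac14Q(h).
\]
Then $\int G^+(u)\le\frac14Q(u)+CM$. As $B(u)=\int G(u)$ and $Q\le2B$, we get
\begin{equation}\label{BM}
0<B(u)\lesssim M .
\end{equation}
In particular $|u|\geq\sigma$ somewhere. By \eqref{decay} there is a largest $R>0$ with $|u(R)|=\sigma/2$. Lemma \ref{rem}, \eqref{Qh} and \eqref{BM} give
\begin{equation}\label{VM}
V(R)\lesssim M .
\end{equation}

We now bound $M$ from above. The function $\psi=(|u|-\sigma/2)^+$ vanishes outside $B_R$, and $M\lesssim\int\psi^{\ts}$. Let $R_1=\max\{R,1\}$ and $k(\rho)=\inf_{[\rho,\infty)}\xi'A$. By Lemma \ref{concave}, $k(1)>0$ and $k(\rho)\to\infty$. Since $T(u)\le d+1$, the Cauchy-Schwarz inequality gives
\[
\psi(\rho)^2\le(d+1)\,\frac{R_1-\rho}{k(\rho)}\qquad\mbox{for }1\le\rho\le R_1 .
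\]
On $B_1$ we have $\xi'\gtrsim1$, so the Sobolev inequality yields $\|\psi-\psi(1)\|_{L^{\ts}(B_1)}\lesssim1$. Therefore
\[
M\lesssim R_1^{\ts/2}+e^{(N-1)R_1}\int_0^{R_1-1}\Big(\frac x{k(R_1-x)}\Big)^{\ts/2}e^{-(N-1)x}\,dx .
\]
By dominated convergence the right side is $o(V(R_1))$ as $R_1\to\infty$. Comparing with \eqref{VM}, we find that $R\lesssim1$, and then that $M\lesssim1$. Consequently
\[
\frac12\|u\|_{\la_1}^2=J(u)+\int G(u)=J(u)+B(u)\lesssim1 .
\]

Finally, $R\lesssim1$ implies $\int_{B_R}|\nabla u|^2\lesssim B(u)$. By \eqref{BM} and the Sobolev inequality, $0<B(u)\lesssim\int\psi^{\ts}\lesssim B(u)^{\ts/2}$. Hence $B(u)\gtrsim1$.
\end{proof}

\subsection{The minimization problem}

\begin{Lem}\label{attained}
There exists $u\in\mathcal P$ with $J(u)=d$.
\end{Lem}

\begin{proof}
Let $u_n$ be a minimizing sequence. By Lemma \ref{bound} we may assume that $u_n\to u$ weakly in $\Hc$, and locally uniformly away from the origin. We may also assume that $|\nabla u_n|^2$ and $|u_n|^{\ts}$ converge weakly as measures on $B_1$. Let $a$ and $b$ be the masses of the two limit measures at the origin. By Lions' concentration-compactness lemma \cite{Li}, $Sb^{2/\ts}\le a$.

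Split each integral into its parts over $B_\eta$ and over $\bn\setminus B_\eta$. We let $n\to\infty$, using weak lower semicontinuity on $\bn\setminus B_\eta$, and then $\eta\to0$. The values of the weights at the origin give
\begin{equation}\label{lsc}
T(u)+\frac aN\le d,\qquad B(u)+\frac a{\ts}\le\liminf B(u_n).
\end{equation}
On $\bn\setminus B_\eta$ we have $G^+(u_n)\to G^+(u)$ in $L^1$, by \eqref{decay} and dominated convergence. On $B_\eta$ we use $G^+(z)\le\frac{\kappa+\ep}{\ts}|z|^{\ts}+C_\ep$. Hence
\begin{equation}\label{usc}
\limsup\int G^+(u_n)\le\int G^+(u)+\frac{\kappa b}{\ts}.
\end{equation}
Since $B(u_n)+\int G^-(u_n)=\int G^+(u_n)$, Fatou's lemma shows that $u\in X$ and that $P(u)\le(\kappa b-a)/\ts$.

By \eqref{lsc}, $a\le Nd$. Therefore
\[
\kappa b\le\kappa\,(a/S)^{\frac N{N-2}}\le\vartheta a,\qquad\mbox{where }\ \vartheta=\kappa(Nd)^{\frac2{N-2}}S^{-\frac N{N-2}}<1 .
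\]
Thus $P(u)\le-(1-\vartheta)a/\ts\le0$. If $u=0$, this forces $a=b=0$. Then \eqref{usc} gives $B(u_n)\to0$, which contradicts Lemma \ref{bound}. So $u\neq0$, and Lemma \ref{fibre} and \eqref{lsc} give
\[
d\le\max_{s>0}J(u_s)\le T(u)\le d .
\]
Equality holds throughout. Hence $P(u)=0$ and $J(u)=d$.
\end{proof}

The functional $J$ need not be of class $C^1$. We therefore use a deformation by a single test function, as is done on the Nehari set in \cite{Shu} and \cite[Lemma 2.1]{GJK}.

\begin{Lem}\label{critical}
If $u\in\mathcal P$ and $J(u)=d$, then $u$ is an energy solution.
\end{Lem}

\begin{proof}
For $v\in X$ and $\phi\in C_c^\infty$ write $J'(v)\phi=\int(\nabla v\cdot\nabla\phi-f(v)\cdot\phi)$. Since $u$ is radial, $J'(u)\phi$ does not change when $\phi$ is averaged over rotations. So if $u$ is not a solution, there is a radial $\phi$ with $J'(u)\phi<0$.

By {\bf (F1)}, $u_s+\ep\phi\in X$ and $\partial_\ep J(u_s+\ep\phi)=J'(u_s+\ep\phi)\phi$. This derivative is continuous in $(s,\ep)$. So is $P(u_s+\ep\phi)$, because
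\[
\int G(u_s+\ep\phi)=s\int G(u)+\int_{\operatorname{supp}\phi}\big(G(u_s+\ep\phi)-G(u_s)\big).
\]
Choose $\eta\in(0,1)$ so that $u_s+\ep\phi\ne0$ and $J'(u_s+\ep\phi)\phi<0$ whenever $|s-1|\le\eta$ and $|\ep|\le\eta$. By Lemma \ref{fibre}, $P(u_{1-\eta})>0>P(u_{1+\eta})$. For small $\ep>0$ there is therefore an $s\in(1-\eta,1+\eta)$ with $u_s+\ep\phi\in\mathcal P$. But
\[
J(u_s+\ep\phi)<J(u_s)\le J(u)=d,
\]
a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}(b).}
\begin{proof}
Lemmas \ref{attained} and \ref{critical} give a radial solution of energy $d$.

Now let $m=1$, and let $u$ be any non-trivial energy solution. The functions $u^+$ and $-u^-$ belong to $X$, and both $P$ and $T$ are additive over the decomposition $u=u^++(-u^-)$. By Lemma \ref{poho}, one of the two pieces, say $v$, is non-zero and satisfies $P(v)\le0$. By Lemma \ref{fibre}(c),
\begin{equation}\label{sign}
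\max_{s>0}J(v_s)\le T(v)\le T(u)=J(u).
\end{equation}
The second inequality is strict if $u$ changes sign.

Let $w=\pm|v|^\star$, with the sign of $v$. Scaling multiplies the distribution function by $s$ and preserves radial monotonicity, so it commutes with rearrangement. The P\'olya-Szeg\H{o} inequality gives $J(w_s)\le J(v_s)$ for all $s$. In particular $J(w_s)<0$ for large $s$. By Lemma \ref{fibre}(b), $w_{s_0}\in\mathcal P$ for some $s_0$. With \eqref{sign} we obtain
\[
d\le J(w_{s_0})\le J(u),
\]
and $d<J(u)$ if $u$ changes sign. So $d$ is the ground state energy, and ground states do not change sign. If $J(u)=d$, then $w_{s_0}$ is a solution by Lemma \ref{critical}. It is the required monotone ground state.
\end{proof}

\section{Nonexistence results}\label{nonexistence}

\subsection{The case $c_*\le N-1$}
Nothing is assumed here about $f$ near zero beyond continuity, so some care is needed in cutting off a profile.

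\begin{Lem}\label{ray}
Let $N\geq 3$. If $u\in X\cap C^1(\bn)$ and $L(u)<0$, then $c_*>N-1$.
\end{Lem}

\begin{proof}
By Fubini's theorem there is an $\omega$ such that $v=u(\cdot,\omega)$ and $w=e^{t/2}v$ satisfy $w'\in L^2(\R)$, $e^tG(v)\in L^1(\R)$ and
\[
\ell(v):=\int_\R\Big(\frac{(N-1)^2}2|w'|^2-e^tG(v)\Big)dt<0 .
\]
Since $w'\in L^2$, we have $|w(t)|^2=o(t)$ as $t\to\infty$. In particular $v$ is bounded.

We speed up the tail of $v$. Let $v_n(t)=v(t)$ for $t\le n$. For $t\geq n$ let
\[
v_n(t)=v(\tau),\qquad\mbox{where }\ \tau=t+x^2,\quad x=\frac{t-n}n .
\]
For $t\ge n$ the function $w_n=e^{t/2}v_n$ equals $e^{-x^2/2}w(\tau)$. Also $1\le\tau'\le1+2x$, so $e^{-x^2}\tau'$ is bounded. Hence
\begin{align*}
\int_n^\infty|w_n'|^2dt&\lesssim\int_n^\infty|w'|^2d\tau+\frac1n\int_0^\infty x^2e^{-x^2}|w(n+nx+x^2)|^2dx,\\
\int_n^\infty e^t|G(v_n)|\,dt&\le\int_n^\infty e^\tau|G(v(\tau))|\,d\tau .
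\end{align*}
Both right sides tend to $0$. We can therefore fix $n$ with $\ell(v_n)<0$.

The function $v_n$ is bounded and decays faster than any exponential as $t\to\infty$. Thus $e^t(|v_n|+|v_n'|^2)\in L^1(\R)$. Since $|G(z)|\lesssim|z|$ on bounded sets, we may cut off and mollify $v_n$ to get $\tilde v\in C_c^\infty(\R)$ with $\ell(\tilde v)<0$. For such a function $\ell$ equals the integral in \eqref{Lv}. Hence $c_*>N-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}(a).}
\begin{proof}
A non-trivial energy solution has $P(u)=0$ by Lemma \ref{poho}, and so $L(u)<0$ by Lemma \ref{fibre}(c). Lemma \ref{ray} gives $c_*>N-1$.
\end{proof}

\begin{Rem}
Since $L\le J$, Lemmas \ref{fibre}(b) and \ref{ray} also show that $c_*>N-1$ if and only if $J(\phi)<0$ for some $\phi\in C_c^\infty(\bn)$.
\end{Rem}

\subsection{Asymptotic estimate above the bottom of the spectrum}
In this subsection and the next, $N\ge2$ and the hypotheses of Theorem \ref{main3} hold. We fix an energy solution $u$, on which the constants may depend. Choose $\sigma,c>0$ so that (i) or (ii) holds for $|z|\le\sigma$, and
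\begin{equation}\label{gap}
2F(z)\ge(\la_1+2c)|z|^2\qquad\mbox{for }|z|\le\sigma .
\end{equation}
From $G(u)\in L^1$, \eqref{zero} and \eqref{gap} we get $u\in L^2$. Therefore $u\in H^1(\bn)\cap L^\infty$ and $F(u)\in L^1$.

\begin{Lem}\label{exp}
There is an $\ep\in(0,2)$ such that
\[
2F(u)-u\cdot f(u)\ge-Ce^{-\ep\rho}|u|^2\qquad\mbox{wherever }|u|\le\sigma .
\]
\end{Lem}

\begin{proof}
In case (i) there is nothing to prove. In case (ii) we have $\la_0>\la_1$ and $2F-z\cdot f=O(|z|^{2+\delta})$. So it suffices to show that $u$ decays exponentially.

Choose $q\in(2,\ts)$ so close to $2$ that $r=\frac q{q-2}$ satisfies $\delta r\ge2$. Then $W=|u|^\delta\in L^r$. The function $g=f(u)-\la_0u$ satisfies $|g|\lesssim W|u|$, and so it belongs to $L^{q'}$.

\medskip\noindent{\bf Step 1: Representation.} Let $\Gamma(\rho)$ be a radial fundamental solution of $-\Delta_{\bn}-\la_0$. The function $y=\sqrt A\,\Gamma$ solves $y''+(\la_0-U)y=0$, where
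\begin{equation}\label{U}
U=\frac{H^2}4+\frac{H'}2=\la_1+\frac{(N-1)(N-3)}{4\sinh^2\rho}.
\end{equation}
Since $\la_0>\la_1$, $y$ is bounded at infinity. Thus $|\Gamma|\lesssim e^{-(N-1)\rho/2}$ for $\rho\ge1$.

Fix $x$, and apply Green's formula to $\chi u$, where $\chi$ is a cut-off that passes from $1$ to $0$ in the shell $\{n<\operatorname{dist}(x,\cdot)<n+1\}$. The $L^2$-norm of $\Gamma$ on this shell is bounded, while the $H^1$-norm of $u$ on it tends to $0$. So the terms containing derivatives of $\chi$ vanish as $n\to\infty$. Since $\Gamma\in L^q$ away from its pole, we obtain
\begin{equation}\label{rep}
u(x)=\int\Gamma(\operatorname{dist}(x,\cdot))\,g .
\end{equation}

\medskip\noindent{\bf Step 2: A convolution bound.} Let $0<\ep_1<(N-1)(\frac12-\frac1q)$. We claim that the radial kernel $e^{\ep_1\rho}|\Gamma(\rho)|$ maps $L^{q'}$ boundedly into $L^q$. This is a form of the Kunze-Stein phenomenon (compare \cite{AP}), and we include the short proof.

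The part of the kernel on $\{\rho<1\}$ lies in $L^{q/2}$, and Young's inequality applies to it. For $j\ge1$, let $K_j$ be the operator whose kernel is the indicator of $\{j\le\rho<j+1\}$. Its norm from $L^1$ to $L^\infty$ is $1$. Let $\varphi_0$ be the positive radial solution of $-\Delta_{\bn}\varphi_0=\la_1\varphi_0$ with $\varphi_0(0)=1$. It satisfies $\varphi_0\lesssim(1+\rho)e^{-(N-1)\rho/2}$. By the mean value property,
\[
K_j\varphi_0=\Big(\int_j^{j+1}\varphi_0A\,d\rho\Big)\varphi_0 .
\]
Schur's test now bounds the norm of $K_j$ on $L^2$ by $Cje^{(N-1)j/2}$. By interpolation, its norm from $L^{q'}$ to $L^q$ is at most $C(je^{(N-1)j/2})^{2/q}$. We multiply by $e^{\ep_1j-(N-1)j/2}$ and sum over $j$ to get the claim.

\medskip\noindent{\bf Step 3: Decay.} Let $e_n=e^{\ep_1\min\{\rho,n\}}$. By \eqref{rep}, the triangle inequality for the distance, and Step 2,
\[
\|e_nu\|_q\le C\|We_nu\|_{q'}\le C_R+C\|W\|_{L^r(\bn\setminus B_R)}\|e_nu\|_q .
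\]
Here $C$ is independent of $n$ and $R$, and $C_R$ is independent of $n$. For large $R$ the last term can be absorbed. Letting $n\to\infty$ gives $e^{\ep_1\rho}u\in L^q$. Since $|\Delta_{\bn}u|\lesssim|u|$, local elliptic estimates yield $|u|\lesssim e^{-\ep_1\rho}$.
\end{proof}

\subsection{The Rellich type theorem}\

\medskip\noindent{\bf Proof of Theorem \ref{main3}.}
\begin{proof}
{\bf Step 1: Two identities.} Let $w=\sqrt A\,u$, and let primes denote $\partial_\rho$. With $U$ as in \eqref{U},
\[
w''+\frac{\Delta_\omega w}{\sinh^2\rho}-Uw+\sqrt A\,f(u)=0 .
\]
Write $\|\cdot\|$ for the norm of $L^2(d\omega)$, and define the following functions of $\rho$:
\begin{gather*}
a=\|w\|^2,\qquad b=\frac{\|\nabla_\omega w\|^2}{\sinh^2\rho},\qquad \Theta=A\int\big(2F(u)-u\cdot f(u)\big)d\omega,\\
E=\|w'\|^2-b-Ua+2A\int F(u)\,d\omega .
\end{gather*}
Both $a$ and $E$ are integrable on $(1,\infty)$. Since $u\in W^{2,2}_{\rm loc}\cap C^1$, the functions $E$ and $a'$ are locally absolutely continuous. Multiplying the equation by $w'$ and by $w$, we obtain
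\begin{equation}\label{Eprime}
E'=2b\coth\rho-U'a+H\Theta
\end{equation}
and $\frac12a''=2\|w'\|^2-E+\Theta$. As $a'^2\le4a\|w'\|^2$, the second identity gives
\begin{equation}\label{loga}
(\ln a)''\ge\frac{2(\Theta-E)}a\qquad\mbox{wherever }a>0 .
\end{equation}

\medskip\noindent{\bf Step 2: $u$ has compact support.} By \eqref{zero}, \eqref{gap} and Lemma \ref{exp}, there are a function $\eta=Ce^{-\ep\rho}$ and a radius $R$ such that, on $[R,\infty)$,
\[
\eta\le c,\qquad E\ge ca-b,\qquad \Theta\ge-\eta a,\qquad H\Theta-U'a\ge-\eta a .
\]
There \eqref{Eprime} gives
\[
E'\ge2b-\frac\eta c(E+b)\ge b-\frac\eta cE .
\]
Thus $E\exp(\frac1c\int_R^\rho\eta\,dr)$ is non-decreasing. The exponential factor is bounded and $E$ is integrable, so $E\le0$ on $[R,\infty)$. It follows that $E'\ge b\ge ca$, and therefore
\begin{equation}\label{tail}
-E(\rho)\ge c\int_\rho^\infty a\,dr\qquad\mbox{for }\rho\ge R .
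\end{equation}

Suppose that $a(\rho_0)>0$ for some $\rho_0\ge R$. As long as $a$ stays positive, \eqref{loga} gives $(\ln a)''\ge-2\eta$. Since $\eta$ is integrable, $(\ln a)'\ge-k$ there, for some $k>0$. So $a$ stays positive on all of $[\rho_0,\infty)$, and $\int_\rho^\infty a\,dr\ge a(\rho)/k$ for $\rho\ge\rho_0$. Now \eqref{loga} and \eqref{tail} give $(\ln a)''\ge2c/k-2\eta$. Hence $a\to\infty$, which contradicts its integrability. We conclude that $u=0$ outside $B_R$.

\medskip\noindent{\bf Step 3: $u$ vanishes.} Let $R_0\geq0$ be the smallest radius outside which $u$ vanishes, and suppose that $R_0>0$. As $u\in C^1$, we have $a(R_0)=E(R_0)=0$. On a short interval $I$ with right endpoint $R_0$ we have $|u|\le\sigma$. There $F(u)\ge0$ and $\Theta\ge-Ca$. So $b\ge\|w'\|^2-E-Ca$, and \eqref{Eprime} gives
\[
(e^{2\rho}E)'\ge e^{2\rho}\big(2\|w'\|^2-Ca\big)\qquad\mbox{on }I .
\]
Since $w(R_0)=0$, we have $\int_\rho^{R_0}a\,dr\le(R_0-\rho)^2\int_\rho^{R_0}\|w'\|^2dr$. After shortening $I$, integration from $\rho$ to $R_0$ therefore gives $E\le0$ on $I$.

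By \eqref{loga}, $(\ln a)''\ge-C$ on $I\cap\{a>0\}$. By the choice of $R_0$, $a$ is positive at some point of $I$. It then stays bounded away from zero between that point and $R_0$. This contradicts $a(R_0)=0$.
\end{proof}

\subsection{The threshold and the two examples}\

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
\begin{proof}
The first inequality in \eqref{cond} says that $\la_0\le\la_1$. If it fails, Theorem \ref{main3} applies by {\bf (F2)}. If the second inequality fails, Theorem \ref{main2}(a) applies.

Suppose that both hold. If $\la_0<\la_1$, then $G\le0$ near $0$. If $\la_0=\la_1$ and $zf\le2F$ near $0$, then $F(z)/z^2$ is non-increasing in $|z|$ on each side of $0$, so again $G\le0$ near $0$. In the remaining case $G=O(|z|^{2+\delta})$. In each case Theorem \ref{main2}(b) applies with $\kappa=0$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{corlog}.}
\begin{proof}
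We first show that a solution $u\in\Hc$ belongs to $X$. This extends the argument given for positive solutions in \cite[Section 5]{GJK}. For small $\sigma>0$ write $f(z)-\la_1z=g_0(z)+g_1(z)$, where
\[
g_0(z)=(\la-\la_1+\theta\ln z^2)\,z\,\mathbf 1_{\{|z|\le\sigma\}} .
\]
Then $zg_0(z)$ does not change sign, $|g_1|\lesssim|z|^p$, and $|G|\lesssim|zg_0|+|z|^{p+1}$.

Let $\phi_n\in C_c^\infty$ converge to $u$ in $\Hc$ and almost everywhere, and put $\psi_n=\min\{\phi_n^+,u^+\}$. These are compactly supported $H^1$-functions. By \eqref{norm}, $\|\psi_n\|_{\la_1}^2\le\|\phi_n\|_{\la_1}^2+\|u\|_{\la_1}^2$. Testing the equation with $\psi_n$ shows that $\int|g_0(u)|\psi_n$ is bounded. By Fatou's lemma, $g_0(u)u^+\in L^1$. The same argument applies to $u^-$, so $u\in X$.

(a) If $\theta<0$, then $F(z)/z^2\to\infty$ as $z\to0$, and
\[
zf(z)-2F(z)=\theta z^2+\frac{p-1}{p+1}|z|^{p+1}\le0\qquad\mbox{near }0 .
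\]
So Theorem \ref{main3} applies with (i). If $\theta=0$ and $\la>\la_1$, it applies with (ii).

(b) For $p<\ts-1$ we use Theorem \ref{main}. Here $c_*=\infty$, while $\la_0=-\infty$ if $\theta>0$ and $\la_0=\la$ if $\theta=0$.

Let $p=\ts-1$ and $N\ge4$. A positive solution in $\Hc$ exists for $\theta>0$ by \cite[Theorem 1.2(a)]{GJK}, and for $\theta=0$, $\frac{N(N-2)}4<\la\le\la_1$ by \cite{MS}. For $\theta=0$ and $\la\le\frac{N(N-2)}4$ we have $X=H^1(\bn)$, and there is no non-trivial $H^1$-solution by \cite{MS,GS}. Part (a) covers the remaining parameters.
\end{proof}

\noindent{\bf Proof of Corollary \ref{corcq}.}
\begin{proof}
Theorem \ref{main} applies with $\la_0=\la$, so we may assume that $\la\le\la_1$. Put $c=N-1$ and $\nu=\frac c2+\sqrt{\la_1-\la}$. Then $\la=\nu(c-\nu)$ and $\sqrt p\,\gamma_*=(p+1)\nu-c$. For $v\in C_c^\infty(\R)$, an integration by parts shows that \eqref{front} equals
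\[
\frac12\int_\R e^{ct}\Big(v'+\nu v-\frac{|v|^{p-1}v}{\sqrt p}\Big)^2dt-\frac{\gamma-\gamma_*}{p+1}\int_\R e^{ct}|v|^{p+1}dt .
\]
If $\gamma\le\gamma_*$, this is non-negative, so $c_*\le N-1$.

Let $\gamma>\gamma_*$, and let $v_0$ be a bounded, positive, strictly decreasing solution of $v_0'=-\nu v_0+v_0^p/\sqrt p$ on $\R$. Then $v_0\lesssim e^{-\nu t}$, and $2\nu\ge c$. Take $v=\chi_0(|t|/n)v_0$, with $\chi_0$ as in Lemma \ref{poho}. The first integral is
\[
O\Big(\frac1n+\int_{|t|\ge n}e^{ct}v_0^{2p}\,dt\Big)\longrightarrow0,
\]
while the second has a positive limit. So \eqref{front} takes negative values, and $c_*>N-1$.
\end{proof}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{concave}.}
\begin{proof}
Write $\mathsf s=\sinh\rho$ and $\mathsf c=\cosh\rho$, and define $\zeta=\zeta(\rho)$ by
\[
\xi=\frac{\mathsf s}{(N-1)\mathsf c+\zeta}.
\]
Direct differentiation gives
\begin{align*}
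\frac d{d\rho}\,\frac{\mathsf s^N}{(N-1)\mathsf c+1}&=\mathsf s^{N-1}\left(1-\frac{(N-2)(\mathsf c-1)}{((N-1)\mathsf c+1)^2}\right)<\mathsf s^{N-1},\\
\frac d{d\rho}\,\frac{\mathsf s^N\mathsf c}{(N-1)\mathsf c^2+1}&=\mathsf s^{N-1}\left(1+\frac{2\mathsf s^2}{((N-1)\mathsf c^2+1)^2}\right)>\mathsf s^{N-1}.
\end{align*}
Integrating from $0$, we obtain
\begin{equation}\label{zeta}
\frac1{\mathsf c}<\zeta<1\qquad\mbox{for }\rho>0 .
\end{equation}

Let $y=1/\xi=A/V$. Then $y'=y(H-y)$ and $y-H=\zeta/\mathsf s$. Since $dV=A\,d\rho$,
\[
\alpha'(V)=2Hy-y^2-(N-1)^2,\qquad \beta'(V)=\frac{1-2\xi\coth\rho}{\mathsf s^2}.
\]
With $\xi'=1-H\xi$, this is \eqref{first}. Differentiating once more,
\begin{align*}
\frac d{d\rho}\,\alpha'(V)&=2y\big(H'+(y-H)^2\big)=\frac{2y}{\mathsf s^2}\big(\zeta^2-(N-1)\big),\\
\frac d{d\rho}\,\beta'(V)&=\frac{2\xi}{\mathsf s^4}\Big((N+1)\mathsf c^2+1-\frac{2\mathsf s\mathsf c}\xi\Big)=\frac{2\xi}{\mathsf s^4}\big(1-2\zeta\mathsf c-(N-3)\mathsf c^2\big).
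\end{align*}
Both expressions are negative by \eqref{zeta}.

Finally, \eqref{zeta} gives
\[
\xi'=\frac\zeta{(N-1)\mathsf c+\zeta}>\frac1{(N-1)\mathsf c^2+1}.
\]
So $\xi'>0$, and $\xi'A\to\infty$ when $N\ge4$. When $N=3$ we have $V=2\pi(\mathsf s\mathsf c-\rho)$, and therefore
\[
\xi'A=A-HV=4\pi(\rho\coth\rho-1)\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
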